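\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\walk}{\textnormal{\textsc{Walk}}}
\newcommand{\decode}{\textnormal{\textsc{List-Decode}}}
\newcommand{\findterms}{\textnormal{\textsc{Find-Terms}}}
\newcommand{\learn}{\textnormal{\textsc{Learn}}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\title{DNF Learning via Greedy Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

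\begin{abstract}
We give short, self-contained proofs, with improved running times, of the two main theorems of Alman, Nadimpalli, Patel and Servedio (STOC 2025) on distribution-free learning of DNF formulas with membership queries.
\begin{itemize}
\item[(1)] From one satisfying assignment of an unknown $s$-term DNF over $\zo^n$, we compute in time $n^{O(\log s)}$ a list that with high probability contains one of its terms.
\item[(2)] If all $s$ terms have the same length, we PAC learn the formula in time $n^{O(\log^2(ns))}\cdot\poly(1/\eps)$, using a DNF hypothesis with $O(s\log(1/\eps))$ terms. We can also learn it with membership and equivalence queries in time $n^{O(\log^2(ns))}$.
\end{itemize}
Both proofs replace locally mixing random walks by a classical subroutine, which moves greedily toward a target point while keeping the formula satisfied. The analysis needs only the pigeonhole principle and elementary tail bounds.
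\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{term} is a conjunction of Boolean literals, and an \emph{$s$-term DNF} is a disjunction $f=T_1\vee\cdots\vee T_s$ of terms. In Valiant's distribution-free PAC model \cite{Val84}, a learner sees examples $(x,f(x))$, with $x$ drawn from an unknown distribution $\calD$ over $\zo^n$, and must find a hypothesis $h$ with $\Pr_{x\sim\calD}[h(x)\ne f(x)]\le\eps$. In the PAC+MQ model it may also make \emph{membership queries}, that is, ask for the value of $f$ at points of its choice.

\medskip\noindent\textbf{Learning general DNF formulas.}
Klivans and Servedio \cite{KS04} learn $s$-term DNFs without membership queries in time $2^{O(n^{1/3}\log n\log s)}$. With membership queries, Blum and Rudich \cite{BR95} achieved time $\poly(n,2^s)$, and Alman, Nadimpalli, Patel and Servedio \cite{ANPS25b} improved this to $\poly(n)\cdot2^{\tilde O(\sqrt s)}$. None of these bounds is quasipolynomial when $s$ is polynomial in $n$.

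\medskip\noindent\textbf{Quasipolynomial time via local mixing.}
In \cite{ANPS25a} the same four authors gave two quasipolynomial-time algorithms. The first ``list-decodes'' one term of an arbitrary DNF. The second learns \emph{exact-DNFs}, those whose terms all have the same number of literals.

Their first result rests on a local mixing theorem for graphs covered by expanders, which they derive from higher-order Cheeger inequalities and a multi-scale merging of the expanders. Their second result adds a recursive search for points far from all the terms found so far, followed by boosting. To our knowledge these are the only previous proofs of the two results.

\subsection{Our Results}

We prove both results directly. We neither use nor reprove the local mixing theorem.

\begin{theorem}[List-decoding a term]\label{thm:list}
There is a PAC+MQ algorithm with the following guarantee for every $s$-term DNF $f=T_1\vee\cdots\vee T_s$ over $\zo^n$ and every distribution $\calD$ with $p:=\Pr_{x\sim\calD}[f(x)=1]>0$. It outputs a list of at most $n^{O(\log s)}$ terms, which includes some $T_i$ with probability at least $0.99$, and it runs in time
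\[
O(1/p)+n^{O(\log s)}.
\]
\end{theorem}

This implies Theorem~1 of \cite{ANPS25a}, which has $(ns)^{O(\log(ns))}$ in place of $n^{O(\log s)}$. The exponent $O(\log s)$ cannot be improved (Remark~\ref{rem:lower}).

\begin{theorem}[Learning exact-DNFs]\label{thm:exact}
There is a PAC+MQ algorithm with the following guarantee for every $s$-term exact-DNF $f$ over $\zo^n$, every distribution $\calD$ and every $\eps\in(0,1/2]$. With probability at least $0.98$ it outputs a DNF with $O(s\log(1/\eps))$ terms and error at most $\eps$, and it runs in time
\[
n^{O(\log^2(ns))}\cdot\poly(1/\eps).
\]
\end{theorem}

This implies Theorem~2 of \cite{ANPS25a}, whose time bound is $\exp(\log^{O(1)}(ns))\cdot\poly(1/\eps)$. Its authors expected their result to extend to Angluin's model of membership and equivalence queries \cite{Ang88}. Remark~\ref{rem:eq} confirms this.

\subsection{Technical Overview}

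Start at a satisfying assignment of $f$ and fix a target $z\in\zo^n$. Flip bits toward $z$, one at a time, for as long as this can be done with $f$ remaining true. The point at which this \emph{greedy walk} stops must be $z$ overwritten by one of the terms of $f$. So a walk has at most $s$ possible outcomes, however the terms overlap.

\subsubsection{List-Decoding: Overview of Theorem~\ref{thm:list}}

Walk toward each of $rs$ random targets, where $r=\Theta(\log n)$. Some $r$ of the walks end in the same term $T$. The literals common to their endpoints are those of $T$, plus one for each other coordinate on which their targets happen to agree. With high probability \emph{no} $r$ of the targets agree on more than $O(\log s)$ coordinates, so exhaustive search finds $T$.

\subsubsection{Learning Exact-DNFs: Overview of Theorem~\ref{thm:exact}}

To learn $f$ it is enough to list-decode a term $T^\star$ satisfied by a \emph{given} positive example $y$. We discover the free coordinates of $T^\star$ on disjoint random sets of densities $\dots,\frac18,\frac14,\frac12$, in that order.

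Suppose that we know the free coordinates in the set of density $q/2$. We flip them in $y$, and then greedily flip what we can in the set of density $q$. This walk is unlikely to end in a term with many more than $(\log(ns))/q$ literals outside $T^\star$. Since all terms have equal length, a term with few literals outside $T^\star$ also misses few literals of $T^\star$. Such a term differs from $T^\star$ on only $O(\log(ns))$ coordinates of the set of density $q$. The walk therefore finds the free coordinates in that set up to $O(\log(ns))$ errors, and we guess the errors.

\medskip\noindent\textbf{Sources of the ideas.}
The greedy walk and Lemma~\ref{lem:walk} are not new. They go back to the monotone DNF learners of Valiant and Angluin \cite{Val84,Ang88} and, for general targets $z$, to Bshouty's monotone theory \cite{Bsh95}. Query procedures that recover all but $O(s)$ literals of a term appear in \cite{BR95,ANPS25b}. Reading a term off $O(\log n)$ of its satisfying assignments is due to De, Diakonikolas and Servedio \cite{DDS15}, and is also used in \cite{ANPS25a}.

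From \cite{ANPS25a} we take two further ideas: perturbing a positive example at random to rule out terms far from $T^\star$, and correcting a few literals by brute force. Geometric subsampling is a standard device (see, e.g., \cite{FM85}), and the last step of our learner is Haussler's greedy covering argument \cite{Hau88}. Our contribution is the way the targets of the walks are chosen and analyzed in Sections~\ref{sec:list} and~\ref{sec:exact}.

\section{Preliminaries}

Logarithms are base $2$, an oracle call takes unit time, and we assume $n,s\ge2$. As in \cite{ANPS25a}, the algorithms are given $s$. For Theorem~\ref{thm:exact}, the usual guess-and-test argument \cite{HKLW91} removes this assumption. The common length of the terms is never needed.

We fix one representation of $f$ and call its terms the \emph{true terms}. We view a term $T$ as a set of literals on distinct variables, and write $\var(T)\subseteq[n]$ for the set of their indices. For $X\subseteq[n]$, we write $y^{\oplus X}$ for the string $y$ with the coordinates in $X$ flipped.

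\subsection{Greedy Walks}

\algbox{
\textbf{Input:} Query access to $f$, a start $x\in\zo^n$, a target $z\in\zo^n$\\
\textbf{Output:} A point of $\zo^n$

\medskip
$\walk(x,z)$:
\begin{enumerate}
\item While some $i$ has $x_i\ne z_i$ and $f(x^{\oplus\{i\}})=1$, flip the least such coordinate of $x$.
\item Return $x$.
\end{enumerate}}

The walk is deterministic. It flips each coordinate at most once, so it makes $O(n^2)$ queries.

\begin{lemma}\label{lem:walk}
Let $f(x)=1$ and $w=\walk(x,z)$. Then $w$ satisfies some true term. Moreover, if $T$ is any true term satisfied by $w$, then $w_i=z_i$ for all $i\notin\var(T)$.
\end{lemma}

\begin{proof}
Every step keeps $f$ true, so $f(w)=1$. If $i\notin\var(T)$, then $w^{\oplus\{i\}}$ satisfies $T$, so the walk would not have stopped with $w_i\ne z_i$.
\end{proof}

\section{List-Decoding a Term in $n^{O(\log s)}$ Time: Proof of Theorem~\ref{thm:list}}\label{sec:list}

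Set $r:=2\lceil\log(2n)\rceil$ and $d:=2\lceil\log s\rceil+12$.

\algbox{
\textbf{Input:} Query access to $f$, sample access to $\calD$\\
\textbf{Output:} A list of terms

\medskip
$\decode(f,\calD)$:
\begin{enumerate}
\item Draw examples until one, $y$, has $f(y)=1$.
\item Draw independent uniform $z^1,\dots,z^{rs}\in\zo^n$, and let $w^a:=\walk(y,z^a)$.
\item For each $I\subseteq[rs]$ of size $r$, let $C_I$ be the set of literals satisfied by every $w^a$ with $a\in I$. Output all terms obtained from $C_I$ by deleting at most $d$ literals.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Any fixed $r$ targets all agree on a fixed coordinate with probability $2^{1-r}$, independently across coordinates. So the probability that some $r$ targets all agree on some $d$ coordinates is at most
\[
\binom{rs}{r}\binom nd\,2^{(1-r)d}
\le(es)^r\bigl(2n\cdot2^{-r}\bigr)^d
\le\bigl(es\cdot2^{-d/2}\bigr)^r
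\le(e/64)^r<0.001,
\]
where we used $2n\le2^{r/2}$, $2^{d/2}\ge64s$ and $r\ge4$. Suppose that this event does not occur.

Each of the $rs$ endpoints satisfies one of the $s$ true terms. Hence there are a true term $T$ and a set $I$ of size $r$ such that $w^a$ satisfies $T$ for all $a\in I$. Thus $T\subseteq C_I$. A literal of $C_I\setminus T$ lies on a coordinate $i\notin\var(T)$, and there Lemma~\ref{lem:walk} gives $z^a_i=w^a_i$ for all $a\in I$. So the $r$ targets indexed by $I$ all agree at $i$. It follows that $|C_I\setminus T|<d$, and Step~3 outputs $T$.

The list has at most $(es)^r(n+1)^d=n^{O(\log s)}$ terms, and Steps~2 and~3 take time $n^{O(\log s)}$. Step~1 takes $1/p$ draws in expectation, and at most $\lceil7/p\rceil$ draws except with probability $e^{-7}<0.001$. (If $p$ is known, stopping at that point makes the time bound worst-case.) The total failure probability is below $0.01$.
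\end{proof}

\begin{remark}[The list size is optimal]\label{rem:lower}
Let $s\le2^{\sqrt n}$ and $b=\lfloor\log s\rfloor$. For $J\subseteq[n]$ of size $b$, let $f_J$ be the disjunction of all $2^b$ terms $T$ with $\var(T)=J$. Every $f_J$ computes the constant $1$, so the output distribution of an algorithm does not depend on $J$. Each listed term belongs to at most one $f_J$. Any algorithm with the success guarantee of Theorem~\ref{thm:list} therefore needs lists of size at least $0.99\binom nb=n^{\Omega(\log s)}$.
\end{remark}

\section{Learning Exact-DNFs}\label{sec:exact}

In this section all true terms have the same length. Set
\[
M:=\lceil\log(100s(n+s))\rceil=O(\log(ns)).
\]
Since $M\ge10$, we have $Me^{-M}\le2^{-M}$. The following lemma is the main step. We prove it in Sections~\ref{sec:level} and~\ref{sec:find}.

\begin{lemma}\label{lem:find}
There is a membership query algorithm $\findterms(y)$ that outputs a list of terms in time $n^{O(\log^2(ns))}$. For every true term $T^\star$ satisfied by $y$, the list contains $T^\star$ with probability at least $1-\frac1{100s}$.
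\end{lemma}

\subsection{Walking Through One Level}\label{sec:level}

Fix $y$ and a true term $T^\star$ that it satisfies, and let $N^\star:=\var(T^\star)$.

Give each coordinate $i\in[n]$ an independent random \emph{level}, equal to $t$ with probability $2^{-t}$ for $t=1,2,\dots$. Let $B_t$ be the set of coordinates of level $t$, and let
\[
F_t:=B_t\setminus N^\star
\]
consist of those that $T^\star$ leaves free. For $X\subseteq B_{t+1}$, define
\[
\Flip_t(X):=\text{the set of coordinates flipped by }\walk\bigl(y^{\oplus X},\,y^{\oplus(X\cup B_t)}\bigr).
\]
This is a subset of $B_t$. The next lemma says that one walk takes us from $F_{t+1}$ to a good approximation of $F_t$.

\begin{lemma}\label{lem:level}
For each $t\ge1$, with probability at least $1-se^{-M}$ we have
\[
|\Flip_t(F_{t+1})\sd F_t|\le8M.
\]
\end{lemma}

\begin{proof}
Consider a true term $T$. Split $\var(T)$ into the set $N$ of coordinates whose literal $y$ satisfies and the set $P$ of coordinates whose literal $y$ falsifies. Then $y^{\oplus X}$ satisfies $T$ if and only if $X$ contains $P$ and avoids $N$. Let $u:=|N\setminus N^\star|+|P|$. The terms have equal length, so $|N|+|P|=|N^\star|$. This gives $|N^\star\setminus N|=u$, and hence
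\begin{equation}\label{eq:sym}
|N\sd N^\star|\le2u.
\end{equation}
Call $T$ \emph{bad} if both of the following hold:
\begin{itemize}
\item[(i)] no coordinate of $N\setminus N^\star$ has level $t+1$, and no coordinate of $P$ has level above $t+1$;
\item[(ii)] $Z:=|B_t\cap(N\sd N^\star)|$ exceeds $8M$.
\end{itemize}

We first show that $T$ is bad with probability at most $e^{-M}$. A level equals $t+1$ with probability $2^{-t-1}$, and it exceeds $t+1$ with the same probability. So if $u\ge2^{t+1}M$, then (i) has probability
\[
(1-2^{-t-1})^u\le e^{-M}.
\]
If instead $u<2^{t+1}M$, then \eqref{eq:sym} gives $\mathbf E[2^Z]\le(1+2^{-t})^{2u}\le e^{4M}$. By Markov's inequality, (ii) then has probability at most $e^{4M}2^{-8M}\le e^{-M}$. By a union bound, no true term is bad except with probability $se^{-M}$.

Now suppose that no true term is bad, and let $W:=\Flip_t(F_{t+1})$. The walk starts at $y^{\oplus F_{t+1}}$, which satisfies $T^\star$. By Lemma~\ref{lem:walk}, its endpoint $y^{\oplus(F_{t+1}\cup W)}$ satisfies some true term $T$. With $N$ and $P$ as above, this means that $F_{t+1}\cup W$ contains $P$ and avoids $N$. In particular $P\subseteq B_{t+1}\cup B_t$ and $N\cap F_{t+1}=\emptyset$, so (i) holds for $T$. As $T$ is not bad, (ii) fails.

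Finally, $W$ avoids $N$ and contains $B_t\cap P$. By Lemma~\ref{lem:walk} it also contains every coordinate of $B_t$ outside $N\cup P$. Hence $W=B_t\setminus N$, and
\[
|W\sd F_t|=|B_t\cap(N\sd N^\star)|\le8M.\qedhere
\]
\end{proof}

\subsection{Guessing the Errors: Proof of Lemma~\ref{lem:find}}\label{sec:find}

\algbox{
\textbf{Input:} Query access to $f$, a point $y\in f^{-1}(1)$\\
\textbf{Output:} A list of terms

\medskip
$\findterms(y)$:
\begin{enumerate}
\item Draw the levels. If some level exceeds $M$, return the empty list.
\item For each $E\subseteq[n]$ with $|E|\le8M^2$:
\begin{enumerate}
\item Set $X_{M+1}:=\emptyset$. For $t=M,\dots,1$, set $X_t:=\Flip_t(X_{t+1})\sd(E\cap B_t)$.
\item Output the term that fixes each coordinate outside $X_1\cup\dots\cup X_M$ to its value in $y$.
\end{enumerate}
\end{enumerate}}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Step~1 needs at most $M$ coin tosses per coordinate. Step~2 runs $M$ walks for each of at most $(n+1)^{8M^2}$ sets $E$. This gives the time bound.

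Except with probability
\[
n2^{-M}+Mse^{-M}\le(n+s)2^{-M}\le\frac1{100s},
\]
all levels are at most $M$ and the conclusion of Lemma~\ref{lem:level} holds for every $t\le M$. In that case the set
\[
E:=\bigcup_{t=1}^M\bigl(\Flip_t(F_{t+1})\sd F_t\bigr)
\]
has size at most $8M^2$, so Step~2 tries it. The $t$-th set in this union lies in $B_t$, so it equals $E\cap B_t$. Since $X_{M+1}=\emptyset=F_{M+1}$, downward induction gives $X_t=F_t$ for all $t\le M$. Thus $X_1\cup\dots\cup X_M=[n]\setminus N^\star$, and Step~2(b) outputs $T^\star$.
\end{proof}

\subsection{Putting the Pieces Together: Proof of Theorem~\ref{thm:exact}}

Set $K:=\lceil s\ln(2/\eps)\rceil$ and $m:=\lceil8(2nK+5)/\eps\rceil$.

\algbox{
\textbf{Input:} Query access to $f$, sample access to $\calD$, $\eps\in(0,1/2]$\\
\textbf{Output:} A DNF with at most $K$ terms

\medskip
$\learn(f,\calD,\eps)$:
\begin{enumerate}
\item Draw $m$ examples. Let $\calL$ be the union of the lists $\findterms(y)$ over all positive examples $y$.
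\item Delete from $\calL$ every term satisfied by a negative example.
\item If $\calL\ne\emptyset$, repeat $K$ times: choose a term of $\calL$ satisfied by the largest number of positive examples that satisfy no term chosen so far.
\item Return the disjunction $h$ of the chosen terms.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The bounds on the running time and on the size of $h$ are immediate from Lemma~\ref{lem:find} and the choice of $K$ and $m$.

Fix the sample. For each true term that is satisfied by some example, apply Lemma~\ref{lem:find} to one such example. With probability at least $0.99$, all of these at most $s$ terms enter $\calL$. They survive Step~2, and together they cover all positive examples. Each round of Step~3 therefore covers at least a $1/s$ fraction of the positive examples still uncovered. At most $(1-1/s)^Km\le\eps m/2$ of them remain uncovered at the end. No negative example satisfies $h$, so $h$ errs on at most $\eps m/2$ examples.

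There are at most $(3^n+1)^K\le e^{2nK}$ DNFs with at most $K$ terms. By the Chernoff bound, a fixed one with error greater than $\eps$ errs on at most $\eps m/2$ examples with probability at most $e^{-\eps m/8}\le e^{-2nK-5}$. So, except with probability $e^{-5}<0.01$, this happens for none of them. Hence $h$ has error at most $\eps$ with probability at least $0.98$.
\end{proof}

\begin{remark}[Equivalence queries]\label{rem:eq}
An equivalence query proposes a hypothesis, and receives a counterexample unless the hypothesis equals $f$. Start with $\calL=\emptyset$ and always propose the disjunction of $\calL$. On a negative counterexample, delete the terms that it satisfies. On a positive counterexample $y$, add the list $\findterms(y)$ to $\calL$.

True terms are never deleted, and a positive counterexample satisfies a true term not in $\calL$. By Lemma~\ref{lem:find}, with probability at least $0.99$ each of the first $s$ positive counterexamples adds a new true term, so there are at most $s$ of them. Each negative counterexample deletes at least one of the $s\cdot n^{O(\log^2(ns))}$ terms ever added. Thus, with probability at least $0.99$, we identify $f$ in time $n^{O(\log^2(ns))}$.
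\end{remark}

\begin{remark}[Nearly equal lengths]
Equality of the lengths was used only in \eqref{eq:sym}. If the lengths differ by at most $D$, then $|N\sd N^\star|\le2u+D$. Setting aside $D$ of these coordinates shows that Lemma~\ref{lem:level} holds with $8M+D$ in place of $8M$. Trying all $E$ of size at most $M(8M+D)$ then gives the extension to $D=\mathrm{polylog}(ns)$ noted in \cite{ANPS25a}.
\end{remark}

\end{document}
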